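# Uniqueness of the Invariant Measure for the Loop Space of a Simply Connected Compact Symmetric Space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $U/K$ be a simply connected compact symmetric space. Pickrell constructed an $LU$-invariant probability measure on the formal completion of its loop space, and conjectured that it is unique. We prove this conjecture, including the group case. The measure is carried by hyperfunctions, is invariant under analytic reparametrizations, and is the high temperature limit of Wiener measure. We also compute its diagonal distribution.

## §0. Introduction.

Let $U$ be a simply connected compact Lie group, $G$ its complexification, and $\Theta$ an involution of $U$ with fixed group $K$. Write $g\mapsto g^*$ for the antiholomorphic antiinvolution with $U=\{g^*=g^{-1}\}$, and put $g^\dagger=g^{*\Theta}$. If $G_{\mathbb R}=\{g^\dagger=g^{-1}\}$, then $G/G_{\mathbb R}\simeq Y=\{gg^\dagger:g\in G\}$. Our starting point is the following theorem of Pickrell ([Pi1] for groups, [Pi2] in general).

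**Theorem (0.1).** *The formal completion $\mathbf L(G/G_{\mathbb R})$ carries an $L_{pol}U$-invariant probability measure.*

Here $L_{pol}$ and $L_{an}$ denote polynomial and real analytic loops, and
$$\mathbf LG=G(\mathbb C((z^{-1})))\times_{L_{pol}G}G(\mathbb C((z))).$$
The hyperfunction completion $L_{hyp}G\subset\mathbf LG$ consists of pairs $[f,f']$ of $G$-valued holomorphic maps, on an outer and an inner collar of $S^1$ respectively, modulo $[fn,f']=[f,nf']$ for $n\in L_{an}G$. The rule $f^*(z)=f(1/\bar z)^*$ extends $*$ and $\dagger$ to both completions. The identity components of the fixed sets of $\dagger$ are
$$\mathbf X=\mathbf L(G/G_{\mathbb R})\supset X_{hyp}=L_{hyp}(G/G_{\mathbb R}),$$
and loops act on them by $h\cdot y=hyh^\dagger$. The top stratum $\mathbf X_1$ consists of the points
$$y=y_-y_0y_-^\dagger,\qquad y_-\in G(\mathbb C[[z^{-1}]]),\quad y_-(\infty)=1,\quad y_0\in Y. \tag{0.2}$$
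We give $\mathbf X_1$ the topology of convergence of coefficients. A point (0.2) belongs to $X_{hyp}$ when $y_-$ converges for $|z|>1$.

The *group case* is $U\times U$ with $\Theta$ exchanging the factors. Then $\mathbf X=\mathbf LG$, (0.2) is the Riemann–Hilbert factorization $g=g_-g_0g_+$, and invariance means biinvariance.

Let $\tilde\nu_\beta$ be the image under $g\mapsto gg^\dagger$ of Wiener measure on $LU$ at inverse temperature $\beta$. Theorem (0.1) is proved by showing that the $\tilde\nu_\beta$ are tight on $\mathbf X_1$ as $\beta\to0$, and that their limit points are invariant. Our main result is the following.

**Theorem (0.3).** *There is exactly one $L_{pol}U$-invariant Borel probability measure $\mu$ on $\mathbf L(G/G_{\mathbb R})$. It is carried by the top stratum of $L_{hyp}(G/G_{\mathbb R})$. It is invariant under $L_{an}U$ and under the group $\mathcal D$ of orientation-preserving analytic diffeomorphisms of $S^1$. Moreover $\tilde\nu_\beta\to\mu$ weakly on $\mathbf X_1$ as $\beta\to0$.*

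To state the second result, let $\mathfrak t_0\subset\mathfrak k$ be maximal abelian and put $\mathfrak a=i\mathfrak t_0$. Fix a $\Theta$-stable triangular decomposition $\mathfrak g=\mathfrak n^-\oplus\mathfrak h\oplus\mathfrak n^+$ with $\mathfrak a\subset\mathfrak h_{\mathbb R}$. We identify $\mathfrak h$ with its dual by the Killing form $(\cdot,\cdot)$, so that $\rho$, half the sum of the positive roots, lies in $\mathfrak a$. Let $W^\Theta$ be the centralizer of $\Theta$ in the Weyl group $W$. Let $\Sigma_{\mathfrak k}$ and $\Sigma_{\mathfrak p}$ be the nonzero weights of $\mathfrak a$, with multiplicity, on the $+1$ and $-1$ eigenspaces of $\Theta$ in $\mathfrak g$. For $g\in N^-HN^+$, let $a(g)\in\exp\mathfrak h_{\mathbb R}$ be the positive part of the diagonal factor.

**Theorem (0.4).** *For $\lambda\in\mathfrak a$,*
$$\int a(y_0)^{i\lambda}\,d\mu(y)=\frac{\mathbf c(\rho+i\lambda)}{\mathbf c(\rho)},\qquad \mathbf c(s)=\sum_{w\in W^\Theta}\ \prod_{\alpha\in\Sigma_{\mathfrak p},\ (w\rho,\alpha)>0}\frac1{\sin2\pi(ws,\alpha)}.$$
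*In particular, the biinvariant measure $m$ on $\mathbf LG$ satisfies*
$$\int a(g_0)^{2i\lambda}\,dm(g)=\prod_{\alpha>0}\frac{\sin2\pi(\rho,\alpha)}{\sin2\pi(\rho+i\lambda,\alpha)},\qquad\lambda\in\mathfrak h_{\mathbb R}.$$

This confirms the diagonal distribution conjecture of [Pi2, §7] for groups and for $S^2$. In general the weights in that conjecture must be corrected; see Remark (5.4).

Uniqueness, hyperfunction support and $\mathcal D$-invariance are still listed as conjectures in the survey [Pi3], even for groups. The closest later work that we know is Baverez's [B]. He proves existence and uniqueness for a family of measures on one Riemann–Hilbert coordinate, characterized by a covariance law at strictly positive level. Invariant measures correspond to level zero, which is excluded there, and [B] does not treat the zero mode or symmetric spaces.

Our proof imitates the Fubini argument for the uniqueness of Haar measure. A hyperfunction cannot act on a hyperfunction, so we separate the two by a thin annulus. A second moment identity shows that the resulting convolution hardly changes an invariant measure. On the other hand, the convolution remembers a loop only through a holonomy in $K$, and a diffusion on the complex loop group erases this holonomy.

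We use Donaldson's solution of the Dirichlet problem for flat metrics [Do], and the theorem of Garland and Lepowsky [GL]. The use of holonomy as a radial coordinate goes back to Frenkel [F]. The radial part of the Casimir operator on an affine group was computed in [EFK], and the radial diffusion in §4 is a variant of Defosseux's conditioned Brownian motion in an affine Weyl chamber [De].

In §1 we establish the support and analytic invariance of an arbitrary invariant measure. The convolution is introduced in §2 and the holonomy in §3. Theorem (0.3) is proved in §4, and Theorem (0.4) in §5.

## §1. Support and Analytic Invariance.

We allow $\Theta$ to be trivial on some or all of the simple factors. On such a factor the point mass at $1$ is invariant. Throughout, $\mu$ denotes an arbitrary $L_{pol}U$-invariant probability measure on $\mathbf X$, and $\langle X,X'\rangle=(X,X'^*)$. We use the following standard facts ([PS], [Pi1], [Pi2, §2]).

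(i) $G(\mathbb C((z^{-1})))$ acts on $\mathbf X$, and $L_{an}G$ acts on $X_{hyp}$. The actions agree for loops holomorphic on $1\le|z|<\infty$ and meromorphic at $\infty$.

(ii) Suppose that $h_j\to h$ uniformly on an annulus about $S^1$, and that $y_j\to y$ in the top stratum of $X_{hyp}$, with locally uniform convergence of the factors. If $h\cdot y\in\mathbf X_1$, then $h_j\cdot y_j\to h\cdot y$ in $\mathbf X_1$. Indeed, a hyperfunction defines a bundle on the sphere, which is trivial exactly on the top stratum, and a trivialization varies continuously under small changes of the transition functions.

(iii) Centrally extend $L_{pol}\mathfrak g$ by the cocycle $j\delta_{j+k,0}(X,X')$ on $Xz^j,X'z^k$, with the center acting by $1$. Let $V$ be the unitary integrable module generated by a unit vector $v$ with $\mathfrak g[z]v=0$. A point $y\in\mathbf LG$ defines, up to a scalar, an injective map from $V$ to its graded completion. It lies in the top stratum if and only if $\langle yv,v\rangle\neq0$.

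Call $e\in\mathfrak g$ *standard* if it is $U$-conjugate to a root vector and $e,[e,e^*],e^*$ is an $sl_2$-triple. For $Z=ez^n$, $n\ge1$, the loops $Z,Z^*$ generate a copy of $sl_2$, for which $v$ is a highest weight vector of weight $n|e|^2$. Thus
$$h_t=\exp t(Z-Z^*) \tag{1.1}$$
is a circle subgroup of $L_{pol}U$, and $h_t^*v$, $h_t^\dagger v$ are trigonometric polynomials of degree at most $n|e|^2$. Fix a finite spanning set of standard vectors, stable under multiplication by $i$. This gives countably many circles (1.1).

**Lemma (1.2).** *For each $y\in\mathbf X$ there is a finite product $h$ of elements of these circles with $h\cdot y\in\mathbf X_1$.*

*Proof of (1.2).* We adapt the argument of [Pi2, (1.10)]. Suppose that $\langle yh^\dagger v,h^*v\rangle=0$ for all such $h$. Differentiating, we find that the functional $v_1\otimes\bar v_2\mapsto\langle yv_1,v_2\rangle$ vanishes on the subspace generated from $v\otimes\bar v$ by the operators $X^\dagger\otimes1+1\otimes\overline{X^*}$, where $X=Z-Z^*$. The part of this operator that is complex linear in $Z$ is $-Z^\Theta\otimes1+1\otimes\overline{Z^*}$, which sends $v\otimes\bar v_2$ to $v\otimes\overline{Z^*v_2}$. The subspace therefore contains $v\otimes\bar V$. Hence $yv=0$, contrary to (iii). ∎

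Perturbing the parameters to rational values, we see that countably many $L_{pol}U$-translates of $\mathbf X_1$ cover $\mathbf X$. On $\mathbf X_1$ write $-z\,y_-'y_-^{-1}=\sum_{n\ge1}\theta_nz^{-n}$.

**Proposition (1.3).** *We have $\mu(\mathbf X_1)=1$ and $\int|\theta_n|^{1/2}d\mu\le Cn$. In particular $\mu(X_{hyp})=1$.*

*Proof of (1.3).* List the circles in a sequence $h^1,h^2,\dots$ in which each occurs infinitely often. For $h=h^1_{t_1}\cdots h^j_{t_j}$, the function $P_j=\langle yh^\dagger v,h^*v\rangle$ is a trigonometric polynomial in $t_1,\dots,t_j$. By (1.2), for each $y$ it is nonzero for all large $j$. Invariance and Fubini's theorem give
$$\mu(\mathbf X\setminus\mathbf X_1)\le\mu\{y:P_j\equiv0\}\longrightarrow0.$$

Now fix one circle and $y\in\mathbf X_1$, and put $P(t)=\langle yh_t^\dagger v,h_t^*v\rangle$. This has degree at most $q=2n|e|^2$. The central term of $y_-^{-1}Zy_-$ is $(e,\theta_n)$, so $\langle Zy_-v,v\rangle=(e,\theta_n)$. Since $Zv=0$, it follows that
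$$P'(t)/P(t)=2\operatorname{Re}\,(e,\theta_n(h_t\cdot y))$$
wherever $P(t)\ne0$. Factoring $P$, we have $|P'/P|\le q+\sum_j|e^{it}-z_j|^{-1}$, with at most $2q$ points $z_j\in\mathbb C$. The integral of $|e^{it}-z_j|^{-1/2}$ is bounded independently of $z_j$. Hence $\int_0^{2\pi}|P'/P|^{1/2}dt\le Cn$, uniformly in $y$. Integrating over $y$ and summing over $e$ gives the estimate.

Thus $\sum n^{-3}|\theta_n|^{1/2}<\infty$ almost surely. So $y_-$ solves a linear differential equation with coefficients holomorphic on $1<|z|\le\infty$, and it converges there. ∎

**Proposition (1.4).** *The measure $\mu$ is $L_{an}U$-invariant.*

*Proof of (1.4).* Suppose that $k_j\in L_{an}U$ preserve $\mu$ and converge to $k$ uniformly on an annulus. By (ii) and Fatou's lemma, $k_*\mu(O)\le\mu(O)$ for open $O\subset\mathbf X_1$. Hence $k_*\mu\le\mu$ on $\mathbf X_1$. The same argument for $hk_j$, $h\in L_{pol}U$, gives this inequality on each translate of $\mathbf X_1$. Therefore $k_*\mu=\mu$.

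The stabilizer of $\mu$ contains $U$ and the circles (1.1), whose Lie algebras span $L_{pol}\mathfrak u$. By the Lie product formula it contains $\exp L_{pol}\mathfrak u$, and by Fourier truncation it contains $\exp L_{an}\mathfrak u$. The latter generates $L_{an}U$, because $U$ is simply connected. ∎

## §2. Convolution across an Annulus.

Fix a biinvariant probability measure $m$ on $\mathbf LG$, as in [Pi1], and let $g=g_-g_0g_+$ have law $m$. By §1 in the group case, $g_\pm$ converge in the open disks, and $m$ is $L_{an}U$-biinvariant.

Let $\tau>0$, $R=e^\tau$, and $f^R(z)=f(z/R)$. Then $(g_0g_+)^R$ is an analytic loop, so for $y\in X_{hyp}$ we may define
$$g\star_\tau y=g_-^R\cdot\big((g_0g_+)^R\cdot y\big)\in\mathbf X. \tag{2.1}$$
Let $\mathcal U_\tau$ be the group of $G$-valued maps that are holomorphic near $1\le|z|\le R$ and take values in $U$ on $|z|=R$.

**Lemma (2.2).** *Fix $y\in X_{hyp}$. For $k\in\mathcal U_\tau$ and $h\in L_{pol}U$, both $g\star_\tau(k\cdot y)$ and $h^R\cdot(g\star_\tau y)$ have the same law as $g\star_\tau y$.*

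*Proof of (2.2).* Write $k=\tilde k^R$ with $\tilde k\in L_{an}U$. Almost surely $g'=g\tilde k$ is in the top stratum. So there is an analytic loop $n$ with $g'_-=g_-n$ and $g_0g_+\tilde k=ng_0'g_+'$. These equations extend $n$ holomorphically to a neighborhood of $1/R\le|z|\le\infty$. By (i), $g\star_\tau(k\cdot y)=g'\star_\tau y$.

Similarly, for $g'=hg$ we have $hg_-=g'_-n$ and $ng_0g_+=g'_0g'_+$. Here $n$ is entire and meromorphic at $\infty$, hence polynomial. Thus $h^R\cdot(g\star_\tau y)=g'\star_\tau y$. In both cases $g'$ has law $m$. ∎

Let $\mathcal B$ be the group of $b\in G(\mathbb C[[z^{-1}]])$ with $b(\infty)\in N^-\exp\mathfrak h_{\mathbb R}$. An element of $\mathcal B$ is determined by $bb^*\in\mathbf LG$. Write $Ad(b)=\sum_{j\ge0}B_jz^{-j}$, and let $\|\cdot\|$ be the Hilbert–Schmidt norm.

**Proposition (2.3).** *Let $b\in\mathcal B$ be random. Suppose that the law of $p=bb^*$ is invariant under $p\mapsto h^Rp(h^R)^*$ for all $h\in L_{pol}U$. Then for $n\ge1$,*
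$$\mathbb E\sum_{j=0}^{n-1}(n-j)\|B_j\|^2=nR^{2n}\dim\mathfrak g. \tag{2.4}$$
*Consequently $b\to1$ in probability as $\tau\to0$, uniformly over all such laws.*

*Proof of (2.3).* Let $Z=ez^n$ with $e$ standard. The loops $h_\eta=\exp(\eta R^{-n}Z-\bar\eta R^nZ^*)$, $\eta\in\mathbb C$, generate a compact group $\mathbf S\simeq SU(2)$, which preserves the law of $p$. We have
$$h_\eta^*v=v+\bar\eta R^{-n}Z^*v+\tfrac12\bar\eta^2R^{-2n}Z^{*2}v-\tfrac12|\eta|^2n|e|^2v+O(|\eta|^3).$$
Normalize $b^*$ so that it fixes $v$. Then
$$b^*Z^*v\equiv\sum_{j<n}(B_j^*e^*)z^{j-n}v\pmod{\mathbb Cv},$$
and the terms of this sum have different degrees. Therefore
$$\partial_\eta\partial_{\bar\eta}\log|b^*h_\eta^*v|^2\Big|_{\eta=0}=R^{-2n}\sum_{j<n}(n-j)|B_j^*e^*|^2-n|e|^2. \tag{2.5}$$

For fixed $b$, the function $h\mapsto\log|b^*h^*v|^2$ is smooth on $\mathbf S$. The left side of (2.5), evaluated at $hph^*$, is obtained by applying to this function a sum of squares of invariant vector fields. So its Haar average over $h\in\mathbf S$ is zero. Since the sum on the right is nonnegative, Tonelli's theorem gives
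$$\mathbb E\sum_{j<n}(n-j)|B_j^*e^*|^2=nR^{2n}|e|^2.$$
Averaging $e$ over its $U$-orbit, for one $e$ in each simple factor, gives (2.4) by Schur's lemma.

Since $\det B_0=1$, we have $\|B_0\|^2\ge\dim\mathfrak g$, with near equality only when $B_0B_0^*$ is near $1$. Thus the case $n=1$ shows that $b(\infty)\to1$, and the remaining cases show that $\mathbb E\|B_j\|^2\to0$ for $j\ge1$. The coefficients of $\log(b(\infty)^{-1}b)$ are polynomials in those of $Ad(b(\infty)^{-1}b)$, so they also tend to zero. ∎

**Proposition (2.6).** *Let $y$ have law $\mu$, let $\gamma\in L_{an}G$ be random, and let $g,\gamma,y$ be independent. There is a random $b\in\mathcal B$, independent of $y$, such that $g\star_\tau(\gamma\cdot y)$ has the law of $b\cdot y$, and*
$$bb^*=g\star_\tau(\gamma\gamma^*),$$
*where the right side is formed with $\Theta=1$. Hence, for bounded continuous $F$ on $\mathbf X_1$,*
$$\mathbb EF(g\star_\tau(\gamma\cdot y))\longrightarrow\mu(F)\qquad(\tau\to0),$$
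*uniformly in the law of $\gamma$.*

*Proof of (2.6).* Take the Iwasawa decomposition $(g_0g_+)^R\gamma=b_-k$, where $k\in L_{an}U$ and $b_-\in\mathcal B$ is holomorphic near $|z|\ge1$ ([PS, §8.1]). Put $b=g_-^Rb_-$. Then $g\star_\tau(\gamma\cdot y)=b\cdot(k\cdot y)$. By (1.4), $k\cdot y$ has law $\mu$ conditionally on $(g,\gamma)$.

The formula for $bb^*$ is immediate. By (2.2) for $\Theta=1$, Proposition (2.3) applies to $b$. Finally, the action of $\mathcal B$ on $\mathbf X_1$ is continuous. ∎

## §3. Holonomy and the Casimir Operator.

For $r>1$, let $\mathcal G_r$ be the Hilbert Lie group of holomorphic maps $\{1/r<|z|<r\}\to G$ with boundary values of Sobolev class $H^1$. Recall that $K$ is connected.

**Proposition (3.1).** *Each $\gamma\in L_{an}G$ can be written as*
$$\gamma=k\,e^{\tau\xi}\,\gamma_{\mathbb R},\qquad k\in\mathcal U_\tau,\quad\xi\in\mathfrak a,\quad\gamma_{\mathbb R}\in L_{an}G_{\mathbb R}.$$
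*The conjugacy class $\operatorname{hol}_\tau(\gamma)$ of $e^{2\pi i\xi}$ in $K$ depends only on $\gamma$ and $\tau$. If $\chi$ is a smooth class function on $K$, then $\chi(\operatorname{hol}_\tau(\gamma))$ is smooth on $\mathcal G_r\times(0,\infty)$.*

*Proof of (3.1).* Realize $G$ as a matrix group with $*$ the adjoint. Glue the trivial vector bundles over $1\le|z|\le R$ and $1/R\le|z|\le1$ by $y=\gamma\gamma^\dagger$. Donaldson's theorem [Do, Theorem 1] says that a holomorphic vector bundle on a compact Riemann surface with nonempty boundary has a unique flat Hermitian metric with prescribed smooth boundary values. Prescribe the standard metric on both boundary circles.

A parallel orthonormal frame then gives multivalued holomorphic matrices $f_+,f_-$ on the two halves. They satisfy $f_+=yf_-$, are unitary on $|z|=R^{\pm1}$, and have a common unitary monodromy acting on the right. Normalize $f_+(R)=1$.

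We claim that $f_\pm$ take values in $G$. Let $t$ be a $G$-invariant tensor. The functions $f_\pm(z)^{-1}t$ glue to a holomorphic function, and the $f_\pm(z)^*t$ glue to an antiholomorphic one. Their norms are single valued and equal $|t|$ on the boundary, so they are at most $|t|$ everywhere. Their inner product is $|t|^2$. Hence the two functions coincide, and so are constant, equal to $t$. A reductive group is the stabilizer of its invariant tensors, which proves the claim.

The pair $(f_-^{-\dagger},f_+^{-\dagger})$ has the same properties as $(f_+,f_-)$, apart from the normalization. By uniqueness, $f_+^{-\dagger}=f_-u$ for a constant $u\in U$. Then $y=f_+uf_+^\dagger$, so $u\in Y\cap U$. Since $G=U\exp(i\mathfrak k)G_{\mathbb R}$, we can write $u=u_1u_1^\dagger$ with $u_1\in U$.

Put $f=f_+u_1$. Then $y=ff^\dagger$, so the monodromy of $f$ lies in $K$. After multiplying $u_1$ by an element of $K$, the monodromy is $e^{-2\pi i\xi}$ with $\xi\in\mathfrak a$. Now $k=f\,(z/R)^\xi$ belongs to $\mathcal U_\tau$ by reflection, and $y=ke^{2\tau\xi}k^\dagger$. This is the decomposition.

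If $f'=k'(z/R)^{-\xi'}$ comes from a second decomposition, then $f^{-1}f'$ takes values in $G_{\mathbb R}$ on $|z|=1$. It therefore reflects to the whole annulus, and is unitary on both boundary circles. The maximum principle, applied to it and to its inverse, shows that it is a constant in $U\cap G_{\mathbb R}=K$. So the monodromies are conjugate in $K$.

For smoothness, let $(\gamma',\tau')$ be near $(\gamma,\tau)$. Cutting off $\log(y'y^{-1})$ in a thin collar of $S^1$, and applying a radial diffeomorphism, we identify all the bundles with one smooth bundle on one surface. The complex structure and the $\bar\partial$-operator depend smoothly on $(\gamma',\tau')$, in every Hölder norm. The linearization of the flatness equation is the covariant Laplacian with Dirichlet conditions, which is invertible. By the implicit function theorem the flat metric varies smoothly. Hence so do $f_\pm$, $u$, a local choice of $u_1$, and the monodromy of $f$. ∎

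Put $\zeta=z/R$, and choose an orthonormal basis $\{H_a\}$ of $i\mathfrak u$. Let $\mathcal A_\tau$ be the family of loops
$$H_a,\qquad\sqrt2\,H_a\zeta^n,\qquad\sqrt2\,iH_a\zeta^n\qquad(n\ge1).$$
Write $\partial_A\Phi(\gamma)=\frac d{d\epsilon}\Phi(e^{\epsilon A}\gamma)|_{\epsilon=0}$, and define
$$\mathcal L=\partial_\tau+\tfrac12\sum_{A\in\mathcal A_\tau}\partial_A^2.$$
For smooth $\Phi$ on $\mathcal G_r\times(\log r,\infty)$ the sum converges locally uniformly, since the norms of the $A$ decay exponentially.

Let $\mathsf d=z\,d/dz$, and for $x\in\mathfrak a$ put $D=\tau\mathsf d+\operatorname{ad}x$. With $\hat{\mathfrak n}=\mathfrak n^+\oplus z\mathfrak g[z]$, define
$$\delta_\tau(x)=e^{2(\rho,x)}\det\nolimits_{\hat{\mathfrak n}}(1-\Theta e^{-2D}),\qquad\vartheta_\tau(\xi)=e^{-\tau|\xi|^2/2-2\tau|\rho|^2}\delta_\tau(\tau\xi).$$
Call $\xi$ *regular* if $(\xi,\alpha)\notin\mathbb Z$ for all $\alpha\in\Sigma_{\mathfrak k}$.

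**Proposition (3.2).** *Let $\Phi(\gamma,\tau)=\chi(\operatorname{hol}_\tau(\gamma))$ and $\tilde\chi(\xi)=\chi(e^{2\pi i\xi})$. If $\gamma=ke^{\tau\xi}\gamma_{\mathbb R}$ with $\xi$ regular, then*
$$\mathcal L\Phi=\tau^{-2}\big(\tfrac12\nabla^2\tilde\chi+(\nabla\log|\vartheta_\tau|,\nabla\tilde\chi)\big)(\xi).$$

*Proof of (3.2).* Put $x=\tau\xi$, $\phi(x,\tau)=\tilde\chi(x/\tau)$ and $\nu=\nabla_x\phi$. The function $\Phi$ is left invariant under $\mathcal U_\tau$ and right invariant under $L_{an}G_{\mathbb R}$, so we may drop $\gamma_{\mathbb R}$. We use the $L^2$ inner product for normalized length on $|\zeta|=1$, and write $A^\#$ for the pointwise adjoint on that circle. All the loops to which we apply the decomposition below are holomorphic near $1\le|z|\le R^2$.

*Step 1: derivatives at $e^x$.* Let $M$ be the operator equal to $\coth D$ on $L\mathfrak k^{\mathbb C}$ and to $\tanh D$ on $L\mathfrak p^{\mathbb C}$. On the constants in $\mathfrak a^{\mathbb C}$, which form the kernel of $D$ in $L\mathfrak k^{\mathbb C}$, we set $M=0$. It is bounded and anticommutes with $\#$.

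A loop $B$ belongs to $Ad(e^x)L_{an}\mathfrak g_{\mathbb R}$ exactly when $B=-\Theta e^{2D}B^\#$. Given $A=A^\#$, let $A_0$ be its projection to the constants in $\mathfrak a$, and put
$$A_1=-MA,\qquad A_2=A-A_0-A_1.$$
Then $A_1\in\operatorname{Lie}\mathcal U_\tau$ and $A_2\in Ad(e^x)L_{an}\mathfrak g_{\mathbb R}$. It follows that $\partial_B\Phi(e^x)=\operatorname{Re}\langle B,\nu\rangle$ for every $B$.

By the Campbell–Hausdorff formula,
$$e^{\epsilon A}=e^{\epsilon A_1}\exp\Big(\epsilon A_0-\tfrac{\epsilon^2}2\big([A_1,A_0]+[A_1,A_2]+[A_0,A_2]\big)+O(\epsilon^3)\Big)e^{\epsilon A_2}.$$
The outer factors do not affect $\Phi$, and brackets with $A_0$ are orthogonal to $\nu$. Thus
$$\partial_A^2\Phi(e^x)=\partial_{A_0}^2\phi+\langle[MA,A],\nu\rangle=\langle\mathcal QA,A\rangle,\qquad\mathcal Q=\operatorname{Hess}\phi+M\operatorname{ad}\nu.$$

*Step 2: the trace at $ke^x$.* Each $A\in\mathcal A_\tau$ commutes with $A^\#$, so it may be replaced by its Hermitian part. These Hermitian parts form the real orthonormal Fourier basis. Let $\mathsf K=Ad(k)$, a unitary multiplication operator, and let $P_n$ project onto the frequencies $|j|\le n$. Then
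$$\sum_A\partial_A^2\Phi(ke^x)=\lim_{n\to\infty}\operatorname{Tr}(P_n\mathsf K\mathcal Q\mathsf K^{-1}).$$

Let $S=\operatorname{sgn}\mathsf d$. The operators $M-S$ and $[\mathsf K,S]$ are trace class. Also $\operatorname{Tr}(P_nSL)=0$ for any multiplication operator $L$. So the limit equals
$$\nabla^2\phi+\operatorname{Tr}\big((M-S)\operatorname{ad}\nu\big)+\operatorname{Tr}\big([\mathsf K,S]\operatorname{ad}\nu\,\mathsf K^{-1}\big).$$
Pairing opposite weights shows that the middle term is $2\partial_\nu\log|\delta_\tau|$. For the last term, expand $\mathsf K=\sum\mathsf K_l\zeta^l$ and $\operatorname{ad}\nu\,\mathsf K^{-1}=\sum L_l\zeta^l$. Since $\sum_j(\operatorname{sgn}j-\operatorname{sgn}(j+l))=-2l$, this term is
$$-2\sum_l l\operatorname{tr}(\mathsf K_lL_{-l})=-2\langle k^{-1}\mathsf dk,\nu\rangle.$$

*Step 3: the $\tau$-derivative.* The loop $k_\epsilon(z)=k(e^{-\epsilon}z)$ belongs to $\mathcal U_{\tau+\epsilon}$. Hence $\Phi(ke^x,\tau+\epsilon)=\Phi(k_\epsilon^{-1}ke^x,\tau+\epsilon)$, and
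$$\partial_\tau\Phi=\partial_\tau\phi+\langle k^{-1}\mathsf dk,\nu\rangle.$$
The terms involving $k$ cancel, leaving
$$\mathcal L\Phi=\partial_\tau\phi+\tfrac12\nabla^2\phi+\partial_\nu\log|\delta_\tau|.$$
Substituting $x=\tau\xi$ gives the result. ∎

Let $Q=\{q\in\mathfrak a:e^{2\pi iq}=1\}$ and $\Pi(\xi)=\prod_{\alpha\in\Sigma_{\mathfrak k},\,\alpha>0}\sin\pi(\xi,\alpha)$. Let $\nabla_K^2$ be the Laplacian on $K$ for the metric $\langle\cdot,\cdot\rangle$.

**Lemma (3.3).** *(a) With signs independent of $\tau$ and $\xi$,*
$$\vartheta_\tau(\xi)=\sum_{w\in W^\Theta,\ q\in Q}\pm\,e^{-\tau|\xi-2w\rho-q|^2/2}.$$

*(b) For a suitable $c(\tau)>0$, the formula $E_\tau(e^{2\pi i\xi})=c(\tau)\vartheta_\tau(\xi)/\Pi(\xi)$ defines smooth positive class functions on $K$, with*
$$\partial_\tau E_\tau+2\pi^2\tau^{-2}\nabla^2_KE_\tau=0.$$

*Proof of (3.3).* (a) By [GL], the homology of $\hat{\mathfrak n}$ is a sum of lines, of weights $\hat\rho-\hat w\hat\rho$, one for each element $\hat w$ of the affine Weyl group. With the Killing normalization, these lines are indexed by the points $p$ in the affine Weyl orbit of $2\rho$. The line indexed by $p$ has $\mathfrak h$-weight $\rho-p/2$ and degree $|p|^2/4-|\rho|^2$.

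The point $2\rho$ is interior to the fundamental alcove, so its stabilizer is trivial. The involution $\Theta$ permutes the lines as it permutes the points $p$. The fixed points are $2w\rho+q$ with $w\in W^\Theta$, $q\in Q$, and on the corresponding lines $\Theta=\pm1$. The determinant defining $\delta_\tau$ is the alternating trace of $\Theta e^{-2D}$ on $\Lambda\hat{\mathfrak n}$, hence on the homology. This gives (a).

(b) Up to a positive function of $\tau$, $\vartheta_\tau(\xi)$ is the product, over the positive $\alpha$ in $\Sigma_{\mathfrak k}$ (upper sign) and $\Sigma_{\mathfrak p}$ (lower sign), of
$$e^{\tau t(1-t)}\prod_{n\ge0}(1\mp e^{-2\tau(n+t)})(1\mp e^{-2\tau(n+1-t)}),\qquad t=(\xi,\alpha).$$
The second of these functions, and the first divided by $\sin\pi t$, are positive, analytic, even and $1$-periodic. So they are analytic functions of $\cos2\pi t$, and $\vartheta_\tau/\Pi$ is a smooth positive class function.

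By (a), $\tau^{\dim\mathfrak a/2}\vartheta_\tau$ is killed by $\partial_\tau+\frac12\tau^{-2}\nabla^2$. On class functions, $4\pi^2\nabla_K^2=\Pi^{-1}\nabla^2\Pi+\text{const}$. The constant is absorbed into $c(\tau)$. ∎

Proposition (3.2) now reads
$$\mathcal L\Phi=\frac{2\pi^2}{\tau^2E_\tau}\big(\nabla_K^2(E_\tau\chi)-\chi\nabla_K^2E_\tau\big)(\operatorname{hol}_\tau(\gamma)). \tag{3.4}$$
Both sides are continuous, and $\xi$ can be perturbed to be regular. So (3.4) holds for all $\gamma$.

## §4. Uniqueness.

Let $0<\sigma<\tau$. Using independent real Brownian motions, solve the Stratonovich equation
$$d\gamma_t=\sum_{A\in\mathcal A_t}A\gamma_t\circ dB_t^A,\qquad\gamma_\sigma=1,\qquad\sigma\le t\le\tau.$$
For $1<r<e^\sigma$, this is a linear equation with square summable coefficients in the Hilbert algebra of matrix functions containing $\mathcal G_r$. It has a unique continuous solution. At each $z$ it is a right invariant equation on $G$, so $\gamma_t\in\mathcal G_r$. The process $(\gamma_t,t)$ has generator $\mathcal L$, and it does not depend on $\Theta$.

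Let $\pi_\tau$ be the probability measure on $K$ with density proportional to $E_\tau$.

**Proposition (4.1).** *There are numbers $\epsilon(\sigma,\tau)$, tending to $0$ as $\sigma\to0$ for fixed $\tau$, such that*
$$\big|\mathbb E\,\psi(\operatorname{hol}_\tau(\gamma_\tau\gamma))-\pi_\tau(\psi)\big|\le\epsilon(\sigma,\tau)\|\psi\|_\infty$$
*for all $\gamma\in L_{an}G$ and all bounded Borel class functions $\psi$.*

*Proof of (4.1).* Choose $r$ so small that $\gamma\in\mathcal G_r$, and first take $\psi$ smooth. Put
$$\mathsf P_t=\exp\big(2\pi^2(t^{-1}-\tau^{-1})\nabla_K^2\big),\qquad\chi_t=\mathsf P_t(\psi E_\tau)/E_t.$$
By (3.3b), $E_t=\mathsf P_tE_\tau$, so $|\chi_t|\le\|\psi\|_\infty$. By (3.4), $\mathcal L$ kills $\chi_t(\operatorname{hol}_t(\cdot))$. Itô's formula shows that $\chi_t(\operatorname{hol}_t(\gamma_t\gamma))$ is a bounded martingale. Hence
$$\mathbb E\,\psi(\operatorname{hol}_\tau(\gamma_\tau\gamma))=\frac{\mathsf P_\sigma(\psi E_\tau)}{\mathsf P_\sigma E_\tau}(\operatorname{hol}_\sigma(\gamma)).$$
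This identity extends to bounded Borel $\psi$. As $\sigma\to0$, the kernel of $\mathsf P_\sigma$ converges uniformly to a constant, because $K$ is compact and connected. ∎

For a bounded Borel function $F$ on $\mathbf X$, put
$$f_\tau(\xi)=\mathbb EF(g\star_\tau e^{2\tau\xi}).$$
The group $\mathcal U_\tau$ contains $K$ and the loops $\zeta^q$, $q\in Q$. So by (2.2), $f_\tau$ is a class function of $e^{2\pi i\xi}$. Define $I_\tau(F)=\pi_\tau(f_\tau)$. This does not involve $\mu$.

Let $O$ be either $\mathbf X_1$ or $\{y\in\mathbf X_1:y_0\in N^-HN^+\}$. Both sets are open and $\mathcal B$-stable. Both have full $\mu$-measure, since a $U$-invariant measure on $Y$ is carried by $N^-HN^+$ ([Pi2, (1.14)]).

**Proposition (4.2).** *Let $F$ be bounded and continuous on $O$, and zero elsewhere. If $y$ has law $\mu$, and $g,\gamma_\tau,y$ are independent, then*
$$\big|\mathbb EF(g\star_\tau(\gamma_\tau\cdot y))-I_\tau(F)\big|\le\epsilon(\sigma,\tau)\|F\|_\infty.$$

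*Proof of (4.2).* First replace $y$ by a fixed point $\gamma\gamma^\dagger$ with $\gamma\in L_{an}G$. By (3.1) and (2.2), the expectation over $g$ is the value of $f_\tau$ at $\operatorname{hol}_\tau(\gamma_\tau\gamma)$. So the inequality follows from (4.1).

For general $y$, let $y^{(j)}$ be obtained by replacing $y_-(z)$ with $y_-((1+1/j)z)$ in (0.2). By (1.3), this has the form $\gamma\gamma^\dagger$ with $\gamma$ analytic, so the inequality holds for $y^{(j)}$. By (2.6), $g\star_\tau(\gamma_\tau\cdot y)\in O$ almost surely. Fact (ii) and dominated convergence now allow us to let $j\to\infty$. ∎

*Proof of Theorem (0.3).* Existence is Theorem (0.1). Let $\mu$ be any invariant probability measure, and let $F$ be bounded and continuous on $\mathbf X_1$. By (2.6), the expectation in (4.2) tends to $\mu(F)$ as $\tau\to0$, uniformly in $\sigma$. Letting first $\sigma\to0$ and then $\tau\to0$, we obtain
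$$\mu(F)=\lim_{\tau\to0}I_\tau(F). \tag{4.3}$$
Since $\mu(\mathbf X_1)=1$, this determines $\mu$.

The support and the $L_{an}U$-invariance are (1.3) and (1.4). The group $\mathcal D$ acts on $X_{hyp}$ and normalizes $L_{an}U$. It therefore carries $\mu$ to an invariant probability measure, which must be $\mu$. Finally, the tight family $\tilde\nu_\beta$ has $\mu$ as its only limit point. ∎

## §5. The Diagonal Distribution.

*Proof of Theorem (0.4).* Fix $\lambda\in\mathfrak a$, and let $F(y)=a(y_0)^{i\lambda}$ where this is defined, and $F=0$ elsewhere. For $b\in\mathcal B$ we have $F(b\cdot y)=F(bb^*)F(y)$, because $\lambda$ is fixed by $\Theta$. Combine (2.6) with (4.2), both for $\Theta$ and for the trivial involution, and let $\sigma\to0$. This gives
$$I_\tau^\Theta(F)=I_\tau^1(F)\,\mu(F) \tag{5.1}$$
for every $\tau$, where the superscript indicates the involution. We will let $\tau\to\infty$. Below, $c>0$ denotes constants independent of $\tau$ and of $|\lambda|\le1$.

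By Weyl's integration formula, $\pi_\tau$ corresponds to a multiple of $\vartheta_\tau\Pi\,d\xi$ on $\mathfrak a/Q$. Let $\Omega\subset\mathfrak a$ be a small ball about $2\rho$. On $\Omega$ we have $c\le(\xi,\alpha)\le1-c$ for all positive roots $\alpha$ of $\mathfrak g$. For $w\in W^\Theta$, put
$$\Pi_w(\xi)=\prod_{\alpha\in\Sigma_{\mathfrak k},\ (w\rho,\alpha)>0}\sin\pi(w\xi,\alpha),$$
which equals $|\Pi(w\xi)|$ on $\Omega$. Since $\vartheta_\tau\Pi\ge0$, Lemma (3.3a) gives
$$\int_{\mathfrak a/Q}f_\tau\vartheta_\tau\Pi\,d\xi=\sum_{w\in W^\Theta}\int_\Omega f_\tau(w\xi)\,e^{-\tau|\xi-2\rho|^2/2}\,\Pi_w(\xi)\,d\xi+O(e^{-c\tau}). \tag{5.2}$$

We claim that, uniformly for $\xi\in\Omega$,
$$f_\tau(w\xi)=\hat m(\lambda)\,e^{2i\tau(\lambda,\xi)}+O(e^{-c\tau}),\qquad\hat m(\lambda)=\mathbb E\,a(g_0)^{2i\lambda}. \tag{5.3}$$
Represent $w$ by $\mathbf w\in U$. Then $t=\mathbf w^{-1}\mathbf w^\Theta\in H\cap U$, and $e^{2\tau w\xi}=\mathbf we^{\tau\xi}\cdot t$. By (2.2) we may drop $\mathbf w$. Factor $g_0=lhu\in N^-HN^+$, and put $n=e^{-\tau\xi}ug_+^Re^{\tau\xi}$. Then
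$$F\big(g\star_\tau(e^{\tau\xi}\cdot t)\big)=a(g_0)^{2i\lambda}\,e^{2i\tau(\lambda,\xi)}\,F(n\cdot t).$$

Write $zg_+^{-1}g_+'=\sum\theta_j^+z^j$. The $j$th coefficient of $zn^{-1}n'$ has norm at most $e^{-\tau(j-1+c)}|\theta_j^+|$, and $|\log n(0)|\le e^{-c\tau}|\log u|$. Put
$$\Xi=|\log u|+\sum_j(2/e)^j|\theta_j^+|.$$
For $\tau\ge1$, we have $n=1+O(e^{-c\tau}\Xi)$ on $|z|\le2$, provided that $e^{-c\tau}\Xi$ is small.

The variable $\Xi$ has a finite moment of some positive order. For the series this follows from (1.3) in the group case. For $\log u$ it holds because $\log u$ is a rational function of the uniformly distributed flag $B^-g_0$. Since $F(n\cdot t)$ is smooth in $n$ near $n=1$, with value $1$ there, Markov's inequality proves (5.3).

Insert (5.3) in (5.2), and extend the integrals to $\mathfrak a$, at a cost of $O(e^{-c\tau})$. The $\Pi_w$ are trigonometric polynomials, so the resulting integrals are Gaussian. Take $\lambda$ so small that $\hat m(\lambda)\ne0$ and that $e^{-2\tau|\lambda|^2}$ dominates the errors exponentially. Dividing by the same integral with $f_\tau$ replaced by $1$, we find
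$$I_\tau^\Theta(F)=\hat m(\lambda)\,e^{4i\tau(\lambda,\rho)-2\tau|\lambda|^2}\left(\frac{N_\Theta(\rho+i\lambda)}{N_\Theta(\rho)}+o(1)\right),\qquad N_\Theta(s)=\sum_{w\in W^\Theta}\Pi_w(2s).$$
The same formula holds for the trivial involution, with the same prefactor, and $N_1(s)=|W|\prod_{\alpha>0}\sin2\pi(s,\alpha)$.

The roots of $\mathfrak g$ restrict on $\mathfrak a$ to $\Sigma_{\mathfrak k}\sqcup\Sigma_{\mathfrak p}$. Hence $N_\Theta(s)/N_1(s)=\mathbf c(s)/|W|$ for $s\in\mathfrak a^{\mathbb C}$. By (5.1), the formula of the theorem holds for small $\lambda$.

The function $\mathbf c(\rho+i\lambda)$ is real analytic on $\mathfrak a$. A characteristic function that is analytic near $0$ is analytic along every line through $0$ ([L, Chapter 7]). So the formula holds for all $\lambda$. In the group case all the terms of $\mathbf c$ are equal, which gives the last assertion. ∎

**Remark (5.4).** For inner $\Theta$, Conjecture (7.4) of [Pi2] involves the same products as $\mathbf c(\rho+i\lambda)$. There each product is normalized to be $1$ at $\lambda=0$, and they are averaged with equal weights. In Theorem (0.4) the weights are proportional to the values of the unnormalized products at $\lambda=0$.

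The two prescriptions can give different answers. For $Sp(2)/U(2)$, let $\alpha_1,\alpha_2$ be the short positive roots, so that $\sin2\pi(\rho,\alpha_1)=\frac12$ and $\sin2\pi(\rho,\alpha_2)=1$. Then $N_1(s)\mathbf c(s)$ is proportional to
$$\sin2\pi(s,\alpha_1)+\sin2\pi(s,\alpha_2),$$
whereas equal weights would give $2\sin2\pi(s,\alpha_1)+\sin2\pi(s,\alpha_2)$.
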